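# Dynamic Multiscaling of a Passive Scalar in the Kraichnan Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the two-time, quasi-Lagrangian structure functions of a passive scalar in the Kraichnan flow, up to logarithmic factors, for all real orders $n,m\ge2$, all dimensions $d\ge2$, and all velocity exponents $0<\xi<2$. No closure or perturbation theory is used. Beyond the eddy-turnover time these functions are power laws in time, with exponents fixed by the equal-time exponents $\zeta_n$ of the scalar. The integral time scale of degree $M$ has the dynamic exponent $\min\{2-\xi,(\zeta_n+\zeta_m-\zeta_{n+m})/M\}$. For the signed second-order function we also find the amplitude of the algebraic tail. Thus dynamic multiscaling does not require a multifractal velocity.

---

Intermittency is best understood in the Kraichnan model [1], where a scalar is stirred by a Gaussian velocity with no memory. The equal-time exponents $\zeta_n$ of the scalar have been traced to zero modes and calculated perturbatively [2,3]. Much less is known about correlations at different times. Mitra and Pandit [4] concluded that, in the quasi-Lagrangian frame, the model has the single dynamic exponent $z=2-\xi$, however a time scale is extracted. They also concluded that a passive scalar shows *dynamic multiscaling* only in a multifractal flow. We reexamine these conclusions by deriving the time dependence of the structure functions from the equation of motion.

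Our main result is a pair of matching upper and lower bounds on two-time structure functions of arbitrary order. An increment across a distance $r$ stays frozen up to the time $r^{2-\xi}$, in agreement with Ref. [4]. Afterwards its memory is *algebraic*, all the way to the turnover time of the forcing scale. Integral time scales therefore obey bridge relations that contain the exponents of the *scalar*, and those of high degree do not scale as $r^{2-\xi}$. This happens already at second order, where every exponent is explicit.

Bridge relations between dynamic and equal-time exponents, and their dependence on the definition of the time scale, were developed for fluid turbulence in Refs. [5,6]. Biferale *et al.* [7] proposed that two increments separated by a time $t$ share one cascade down to the scale with turnover time $t$, and follow independent cascades below it. The law we prove has the form that this phenomenological picture suggests. For the Kraichnan model, Ref. [4] reported exponential decay at second order and the same $z$ at fourth order, and Ref. [8] extended the analysis to decaying turbulence. Eulerian correlations have been studied with the functional renormalization group [9]. Recently Meng, Wang, and He [10] obtained a scaling function, with $z=2-\xi$, for a zero-mode contribution to a fourth-order, two-time correlator, by assuming a radial closure. We know of no earlier derivation of the long-time behavior at general order.

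In the quasi-Lagrangian frame [11], whose origin moves with a fluid particle, the scalar obeys
$$
\partial_t\theta+\delta\mathbf u\cdot\nabla\theta=\kappa\nabla^2\theta+f,\qquad \delta\mathbf u(\mathbf x,t)\equiv\mathbf u(\mathbf x,t)-\mathbf u(0,t). \tag{1}
$$
As in Ref. [4], we remove both cutoffs of the velocity and let $\kappa\to0$. The velocity is Gaussian with homogeneous increments, and $\langle\delta u_i(\mathbf x,t)\delta u_j(\mathbf x,t')\rangle=2a_{ij}(\mathbf x)\delta(t-t')$, where
$$
a_{ij}(\mathbf x)=\frac{|\mathbf x|^\xi}{d-1}\big[(d-1+\xi)\delta_{ij}-\xi\hat x_i\hat x_j\big]
=c\int(1-\cos\mathbf k\cdot\mathbf x)\frac{\delta_{ij}-\hat k_i\hat k_j}{|\mathbf k|^{d+\xi}}\,d\mathbf k. \tag{2}
$$
The force is Gaussian and independent of $\mathbf u$, with zero mean and covariance $\chi(\mathbf x-\mathbf y)\delta(t-t')$. Here $\chi\ge0$ is smooth, isotropic, and rapidly decreasing, and $\chi(0)>0$. The forcing scale and its turnover time are of order one. We write
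$$
\gamma\equiv2-\xi,\qquad \ell\equiv t^{1/\gamma},
$$
so $\ell$ is the size of an eddy with turnover time $t$. Spatial norms are $|\cdot|_q$, the spatial scalar product is $(\cdot,\cdot)$, and $\|X\|_n\equiv\langle|X|^n\rangle^{1/n}$. The positive constants $c,C$ never depend on $r$ or $t$.

We use three standard properties of the zero-diffusivity model [2,12,13].

(a) In a time $t$ the field $\theta$ becomes $T_t\theta$ plus a force term, with $T_t\theta(\mathbf x)=\int K_t(\mathbf x,\mathbf y)\theta(\mathbf y)d\mathbf y$. The random *cloud* $K_t(\mathbf x,\cdot)\ge0$ is the density of backward trajectories from $\mathbf x$, defined at $\mathbf x=0$ by continuity. The kernel integrates to one in either variable, so $T_t$ contracts every $|\cdot|_q$. Kernels of disjoint time intervals are independent. Their law is invariant under transposition, rotations, reflections, and $(\mathbf x,t)\to(\lambda\mathbf x,\lambda^\gamma t)$. Given $\mathbf u$, the force term is a centered Gaussian field of variance at most $\chi(0)t$.

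(b) The mean of $T_t$ is $P_t=e^{t\mathcal L}$, with the self-adjoint generator $\mathcal L=a_{ij}\partial_i\partial_j$. A linear combination $\mu_t$ of clouds, followed backwards in time, obeys the Itô equation $d(\mu_t,\phi)=(\mu_t,\mathcal L\phi-\delta\mathbf u\cdot\nabla\phi)\,dt$.

(c) Relative motion does not depend on the frame. A common shift of the starting points therefore preserves the law of translation-invariant functionals of the clouds, and the steady state is homogeneous and isotropic. Any pair separation diffuses with generator $\mathcal L$, so that
$$
\begin{gathered}
\big\langle(K_t(\mathbf x,\cdot),K_t(\mathbf x',\cdot))\big\rangle=P_t(0,\mathbf x-\mathbf x'),\qquad
P_t(0,\mathbf y)=c\,\ell^{-d}e^{-|\mathbf y|^\gamma/\gamma^2t},\\
\big\langle|T_t\phi|_2^2\big\rangle=\iint\phi(\mathbf y)\phi(\mathbf y')P_t(0,\mathbf y-\mathbf y')\,d\mathbf y\,d\mathbf y'.
\end{gathered}\tag{3}
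$$

Equation (3) and the Schwarz inequality give $P_t(\mathbf x,\mathbf y)\le P_{t/2}(0,0)$. Given $\mathbf u$, the steady scalar is Gaussian with variance $\int_0^\infty(K_t,\chi*K_t)dt$. Since $d>\gamma$, the mean of this integral is bounded uniformly over initial clouds. By the Markov property, all its moments, and hence all moments of $\theta$, are finite.

We also need the action of $P_t$ on first spherical harmonics. By direct differentiation, $P_t[y_jH(|\mathbf y|)]=x_jQ_tH$, where $Q_t$ is generated by $w\partial_w^2+\nu\partial_w$, with $w=|\mathbf y|^\gamma/\gamma^2$ and $\nu=(d+2)/\gamma$. This is a Bessel semigroup. Its kernel with respect to $w'^{\nu-1}dw'$ is
$$
Q_t(w,w')=t^{-\nu}e^{-(w+w')/t}\sum_{k\ge0}\frac{(ww'/t^2)^k}{k!\,\Gamma(k+\nu)}. \tag{4}
$$

We measure increments from the reference particle, $\delta\theta(t)\equiv\theta(\mathbf r,t)-\theta(0,t)$, and define in the steady state
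$$
S_p(r)\equiv\langle|\delta\theta|^p\rangle,\qquad
\mathcal F_2(r,t)\equiv\langle\delta\theta(t)\delta\theta(0)\rangle,\qquad
\mathcal F_{n,m}(r,t)\equiv\langle|\delta\theta(t)|^n|\delta\theta(0)|^m\rangle. \tag{5}
$$
For even $n$ and $m$, $\mathcal F_{n,m}$ is the structure function of Ref. [4], of order $p=n+m$, with two distinct times. For a function $\mathcal F$ of order $p$, the integral time scale of degree $M>0$ and its exponent are [4,6]
$$
\mathcal T^I_M(r)\equiv\Big[\frac1{S_p(r)}\int_0^1\mathcal F(r,t)\,t^{M-1}dt\Big]^{1/M},\qquad
z^I_M\equiv\lim_{r\to0}\frac{\ln\mathcal T^I_M}{\ln r}. \tag{6}
$$
We stop the integral at the turnover time of the forcing scale, where the inertial range ends.

Consider first $\mathcal F_2$. The steady-state equation $\mathcal LS_2=2\chi$ gives
$$
S_2'(y)=2y^{1-d-\xi}\int_0^y\chi(y')y'^{d-1}dy'.
$$
Hence $S_2'>0$, $|\nabla\nabla S_2|\le Cy^{-\xi}$, and $S_2\simeq2\chi(0)y^\gamma/\gamma d$ for small $y$. By (b),
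$$
\mathcal F_2=P_tg(\mathbf r)-P_tg(0),\qquad g(\mathbf y)=\tfrac12\big[S_2(\mathbf y)-S_2(\mathbf y-\mathbf r)\big].
$$
The difference $g-\frac12\mathbf r\cdot\nabla S_2$ is bounded by $Cr^2y^{-\xi}$. This follows from Taylor's theorem for $y\ge2r$, and term by term for $y<2r$.

The kernel $P_t(\mathbf r,\cdot)-P_t(0,\cdot)$ is bounded by $C\ell^{-d}$ and has $L^1$ norm at most 2. By Eq. (3), its $L^2$ norm is at most $C\ell^{-d/2}(r/\ell)^{\gamma/2}$. We use these three bounds for $y\ll\ell$, $y\gg\ell$, and $y\sim\ell$, respectively. They show that the difference contributes $o(r^2\ell^{-\xi})$ as $r/\ell\to0$. The remaining term is a first harmonic, so
$$
\mathcal F_2=\tfrac12r^2\big\{Q_t[S_2'/y](0)+o(\ell^{-\xi})\big\}.
$$
For $t\le1$ the first term in braces lies between positive multiples of $\ell^{-\xi}$. For $r\ll\ell\ll1$, Eq. (4) yields
$$
\frac{\mathcal F_2(r,t)}{S_2(r)}\simeq\frac\gamma2\,\frac{\Gamma(1+d/\gamma)}{\Gamma\big((d+2)/\gamma\big)}\Big(\frac{r^\gamma}{\gamma^2t}\Big)^{\xi/\gamma}. \tag{7}
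$$
Since $|\mathcal F_2|\le S_2$, times $t\le Cr^\gamma$ contribute $O(r^{\gamma+\gamma M})$ to the integral in Eq. (6). If $\gamma M>\xi$, later times dominate and contribute a positive amount of order $r^2$. Thus
$$
z^I_M=\xi/M\qquad\text{for }\mathcal F_2,\quad M>\xi/(2-\xi). \tag{8}
$$
For $\xi<1$ this includes $M=1$. The exponential decay in Refs. [4,8] results from treating $\mathcal L$ as multiplication by $-|\mathbf k|^{\gamma}$ in Fourier space. That gives the right turnover time, but it misses the tail, because the coefficients of $\mathcal L$ depend on position.

We now state the result for general orders. Let $\Lambda\equiv2+\ln(1/r)$. A quantity is *negligible* if all its moments vanish faster than any power of $r$. We write $X\lesssim Y$ if $X\le\Lambda^CY$ up to a negligible term, and $X\approx Y$ if also $Y\lesssim X$.

*For all real $n,m\ge2$ and $p=n+m$, there are exponents $\zeta_n>0$ with $S_n(r)\approx r^{\zeta_n}$, and a constant $C$, such that as $r\to0$, uniformly in the stated ranges,*
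$$
\mathcal F_{n,m}(r,t)/S_p(r)\to1,\qquad \ell\le\Lambda^{-C}r, \tag{9}
$$
$$
\mathcal F_{n,m}(r,t)\approx S_p(r)\Big(\frac{r^\gamma}{t}\Big)^{\Delta/\gamma},\qquad \Lambda^Cr\le\ell\le1, \tag{10}
$$
*where $\Delta\equiv\zeta_n+\zeta_m-\zeta_{n+m}$. Consequently, for every $M>0$,*
$$
z^I_M=\min\Big\{2-\xi,\ \frac{\zeta_n+\zeta_m-\zeta_{n+m}}{M}\Big\}\qquad\text{for }\mathcal F_{n,m}. \tag{11}
$$

Equation (11) follows by integration. Hölder's inequality gives $0\le\mathcal F_{n,m}\le S_p$, which controls the window between Eqs. (9) and (10) and shows that $\Delta\ge0$. Hence $(\mathcal T^I_M)^M\approx r^{\gamma M}+r^\Delta$.

To prove Eqs. (9) and (10), we first show that a single function measures the response of an increment to the field a time $t$ earlier. This gives the upper bound. We then identify that function with $S_n$. Finally we show that one large gradient drives both increments, which gives the lower bound.

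We begin with three elementary estimates. The first is *localization*. The diffusion generated by $\mathcal L$ is a martingale, with diffusivity at most $CR^\xi$ within a distance $2R$ of the origin. If $|\mathbf x|\le R$ and $\Lambda^2s\le R^\gamma$, the exponential martingale inequality shows that
$$
K_s(\mathbf x,\cdot)\text{ lies within }\Lambda(R^\xi s)^{1/2}\text{ of }\mathbf x, \tag{12}
$$
apart from a negligible mass, of mean at most $Ce^{-c\Lambda^2}$. We let $B$ denote a ball about the origin whose radius is a numerical multiple of $\Lambda^{2/\gamma}\ell$. The multiple may grow from one line to the next. Up to time $t$, clouds that start in such a ball stay in such a ball. The mass outside has a negligible effect on the steady field, whose moments are finite, and on functions of polynomial growth.

The second is *smoothing*. Let $\rho_\epsilon$ be a smooth, isotropic probability density of fixed shape, supported in $|\mathbf x|\le\epsilon$. Since $\nabla^2P_1(0,\cdot)$ is integrable, the Fourier transform of $P_h(0,\cdot)$ is at most $C(h^{1/\gamma}k)^{-2}$ in magnitude. Also $|1-\hat\rho_\epsilon|\le\epsilon k$. Equation (3) then gives the case $n=2$ of
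$$
\big\|\,|T_h(\phi-\rho_\epsilon*\phi)|_2\big\|_n\le C(\epsilon/h^{1/\gamma})^{2/n}|\phi|_2 . \tag{13}
$$
The case $n>2$ follows because $T_h$ is a contraction. Mean-square smoothing and pathwise contraction are combined in a similar way in Ref. [14].

The third bounds the moments of $|K_t(\mathbf x,\cdot)|_2$. Divide $t$ into $J$ equal steps. By Eq. (3) and Markov's inequality, whatever the past, a step ends with $|K|_2^2\le2P_{t/J}(0,0)$ with probability at least $1/2$. The norm cannot increase later. Hence $|K_t|_2^2>CJ^{d/\gamma}\ell^{-d}$ has probability at most $2^{-J}$, and $\ell^{d/2}|K_t|_2$ has bounded moments of all orders.

Our basic object is the *dipole* $\mu_t\equiv K_t(\mathbf r,\cdot)-K_t(0,\cdot)$, with $r\le\ell\le1$. Equation (3) gives $\langle|\mu_t|_2^2\rangle\le C\ell^{-d}(r/\ell)^\gamma$. Interpolation with the moment bound yields
$$
A(t)\equiv\big\|\,|\mu_t|_2\big\|_n\le C\ell^{-d/2}(r/\ell)^c. \tag{14}
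$$
The dipole moment $\mathbf D_t\equiv\int\mathbf y\,\mu_t\,d\mathbf y$ is a martingale that starts at $\mathbf r$. By scale invariance we can write
$$
\|\mathbf D_t\|_n\equiv\ell\,b_n(r/\ell),
$$
and $b_n(\lambda)\ge\lambda$. When no argument is shown, $b_n$ means $b_n(r/\ell)$. For $d\ge2$, any vector of length $\lambda'$ is a sum of at most $2+\lambda'/\lambda$ vectors of length $\lambda$. Property (c) and isotropy therefore give
$$
W(\lambda')\le(2+\lambda'/\lambda)\,W(\lambda)\qquad\text{for }W=b_n\text{ or }S_n^{1/n}. \tag{15}
$$

Any one component of $\mathbf D_t$ controls the whole dipole: for every unit vector $\mathbf e$,
$$
\ell^{d/2}A(t)\approx\ell^{-1}\|\mathbf e\cdot\mathbf D_t\|_n\approx b_n. \tag{16}
$$
Localization gives $|\mathbf D_t|\lesssim\ell^{1+d/2}|\mu_t|_2$, so we need only bound $A(t)$ by the middle expression. By (b) and Eq. (2), the quadratic variation of $\mathbf e\cdot\mathbf D_\sigma$ grows at the rate
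$$
V_\sigma=c\int|\hat\mu_\sigma(\mathbf k)|^2\,\frac{1-(\mathbf e\cdot\hat{\mathbf k})^2}{|\mathbf k|^{d+\xi}}\,d\mathbf k .
$$
The Burkholder–Davis–Gundy and Doob inequalities give
$$
\Big\|\Big(\int_0^tV_\sigma d\sigma\Big)^{1/2}\Big\|_n\le C\|\mathbf e\cdot\mathbf D_t\|_n. \tag{17}
$$

Divide $(t/2,t)$ into $J=\lceil\Lambda^2\rceil$ intervals of length $2h$. Let $\epsilon$ be a constant multiple of $h^{1/\gamma}$, so small that the factor in Eq. (13) is at most $1/2$. If $(s,s+2h)$ is one of the intervals and $s\le\sigma\le s+h$, contraction gives
$$
|\mu_{s+2h}|_2\le|\rho_\epsilon*\mu_\sigma|_2+|T_h^\dagger(\mu_\sigma-\rho_\epsilon*\mu_\sigma)|_2,
$$
with $T_h^\dagger$ independent of $\mu_\sigma$. The norm $\|\cdot\|_n$ of the last term is at most $A(\sigma)/2\le A(s)/2$. For the other term we use localization and the Poincaré inequality in a direction perpendicular to $\mathbf e$:
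$$
|\rho_\epsilon*\mu_\sigma|_2\lesssim\ell\,|\partial_\perp\rho_\epsilon*\mu_\sigma|_2\lesssim\ell^{-(d+\xi)/2}V_\sigma^{1/2}.
$$
We average over $\sigma$ and use Eq. (17). Up to a negligible term,
$$
A(s+2h)\le\Lambda^C\ell^{-1-d/2}\|\mathbf e\cdot\mathbf D_t\|_n+\tfrac12A(s).
$$
After $J$ steps the remainder $2^{-J}A(t/2)$ is negligible. This proves Eq. (16).

We can now derive the upper bound. Define the response and the oscillation of a function $\phi$ by
$$
N_t(\phi)\equiv\|(\mu_t,\phi)\|_n,\qquad
\operatorname{osc}_q\phi\equiv\min_{\phi_0\in\mathbb R}\Big[\frac1{|B|}\int_B|\phi-\phi_0|^q\Big]^{1/q}.
$$
In $N_t$ we average over the velocity with $\phi$ held fixed, so $N_t$ is a seminorm that vanishes on constants. Localization, the Schwarz inequality, and Eq. (16) give
$$
N_t(\phi)\lesssim b_n\operatorname{osc}_2\phi. \tag{18}
$$
Let $\Omega_q\equiv\operatorname{osc}_q\theta+\ell^{\gamma/2}$. For $2\le q\le p$ and $0\le s\le t$,
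$$
\|\Omega_q\|_p\lesssim S_p(\ell)^{1/p},\qquad \Omega_q(s)\lesssim\Omega_q(0). \tag{19}
$$
The first bound follows from Jensen's inequality, Eq. (15), and $S_p^{1/p}\ge S_2^{1/2}\ge c\ell^{\gamma/2}$. The second holds realization by realization, with a larger ball on the right. It follows from contraction and localization, because the Gaussian force term contributes $\lesssim t^{1/2}=\ell^{\gamma/2}$.

Given $\mathbf u$, the force term in $\delta\theta(t)$ has variance $c\int_0^td\sigma\int\hat\chi|\hat\mu_\sigma|^2d\mathbf k$. Since $\hat\chi\le C|\mathbf k|^{-d-\xi}$, Eq. (17), summed over a basis of vectors $\mathbf e$, bounds the norm of this term by $C\ell b_n$. Hence, conditionally on the history up to time 0,
$$
\big\langle|\delta\theta(t)|^n\,\big|\,\text{past}\big\rangle\lesssim b_n^n\,\Omega_2(0)^n. \tag{20}
$$
We apply this to the later increment in $\mathcal F_{n,m}$, replace $\Omega_2(0)$ by $\Omega_2(-t)$, and then apply it to the earlier increment. Averaging Eq. (20) itself bounds $S_n$. The results are
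$$
\mathcal F_{n,m}\lesssim b_n^n\,b_m^m\,S_p(\ell),\qquad S_n(r)\lesssim b_n^n\,S_n(\ell). \tag{21}
$$

For lower bounds we use the coarse-grained gradient $G_\epsilon(\mathbf x)\equiv\ell\,\partial_1(\rho_\epsilon*\theta)(\mathbf x)$. We first show that it is as large as the increments. For any order $p\ge2$ and any $\ell'$,
$$
S_p(\ell')^{1/p}\le6S_p(\epsilon)^{1/p}+\ell'\,\|\partial_1\rho_\epsilon*\theta\|_p,
$$
because $\|\theta-\rho_\epsilon*\theta\|_p\le3S_p(\epsilon)^{1/p}$ by Eq. (15). Take $\ell'=\epsilon[2+\ln(1/\epsilon)]^k$. For large $k$ and all sufficiently small $\epsilon$, Eqs. (14), (16), and (21) give $S_p(\epsilon)^{1/p}\le S_p(\ell')^{1/p}/12$. The gradient term is then at least half of the left side.

We fix a sufficiently small constant $c_0$, which also satisfies $(3c_0)^\gamma<\gamma$, and set $G\equiv G_{c_0\ell}$. We have shown that $\|G\|_p\gtrsim S_p(\ell)^{1/p}$. With Eq. (19) this gives, for all sufficiently large $\alpha$,
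$$
\big\langle(|G|-\Lambda^{-\alpha}\Omega_q)_+^p\big\rangle\gtrsim S_p(\ell),\qquad 2\le q\le p, \tag{22}
$$
where $X_+\equiv\max(X,0)$.

Next we calculate the response to a smooth field over a shorter time $s=\lambda^\gamma$, with $r\le\lambda\le\epsilon\le\ell$. Expand $\rho_\epsilon*\theta$ about the origin. By Eq. (16), the response to the linear term is $\gtrsim(\lambda/\ell)b_n(r/\lambda)|G_\epsilon(0)|$. The second derivatives are $\lesssim\epsilon^{-2}(\ell/\epsilon)^{d/2}\Omega_2$ on $B$. By Eq. (18) at scale $\lambda$, the response to the remainder is therefore $\lesssim(\lambda/\ell)^2(\ell/\epsilon)^{2+d/2}b_n(r/\lambda)\Omega_2$. The constants here do not depend on $\lambda$ or $\epsilon$. Thus, given $\alpha$ and $\epsilon\ge\Lambda^{-C}\ell$, we have
$$
N_s(\rho_\epsilon*\theta)\gtrsim b_n\big(|G_\epsilon(0)|-\Lambda^{-\alpha}\Omega_2\big)_+ \tag{23}
$$
for $s=\Lambda^{-k}t$ with any sufficiently large fixed $k$, provided $s\ge r^\gamma$. We have used Eq. (15) to replace $b_n(r/\lambda)$ by $b_n$.

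These estimates identify $b_n$. Dropping the centered force term can only lower a moment. So can smoothing $\theta$, since $N_s$ is convex and $\theta$ is homogeneous. Equations (22) and (23) then give
$$
S_n(r)\ge\langle N_s(\theta)^n\rangle\ge\langle N_s(\rho_{c_0\ell}*\theta)^n\rangle\gtrsim b_n^n\,S_n(\ell).
$$
If $\ell<\Lambda^Cr$, so that Eq. (23) does not apply, the same bound follows from Eq. (15). With Eq. (21) we obtain $S_n(r)\approx b_n(r/\ell)^nS_n(\ell)$. The case $\ell=1$ shows that $b_n^n\approx S_n$.

It follows that $U(x)\equiv-\ln S_n(e^{-x})$ obeys $|U(x+y)-U(x)-U(y)|\le C\ln(2+x+y)$. We apply Hyers's doubling argument [15]. The sequence $2^{-j}U(2^jx)$ has summable differences, and its limit is additive and within $C\ln(2+x)$ of $U(x)$. The limit is therefore linear, and
$$
S_n(r)\approx b_n(r)^n\approx r^{\zeta_n}. \tag{24}
$$
Equations (14) and (16) show that $\zeta_n>0$. Equations (21) and (24) give the upper bound in Eq. (10).

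They also give Eq. (9). For $\mathbf x=0$ or $\mathbf r$, Jensen's inequality yields
$$
\langle|\theta(\mathbf x,t)-\theta(\mathbf x,0)|^p\rangle\le C\int P_t(\mathbf x,\mathbf y)S_p(|\mathbf y-\mathbf x|)\,d\mathbf y+Ct^{p/2}.
$$
If $\ell\le\Lambda^{-C}r$ with $C$ large, Eq. (12) with $R=r$ restricts the integral to $|\mathbf y-\mathbf x|\le\Lambda^{-k}r$, with $k$ as large as we wish. Both terms are then $o(S_p(r))$, and Hölder's inequality gives Eq. (9).

The lower bound in Eq. (10) needs two more properties of $N_t$. The first is that a gradient is felt wherever the reference particle is placed near it. Let $\bar N_t^n$ be the average of $N_t^n$ over the direction of $\mathbf r$. Set $\Omega\equiv\Omega_4$ and $G_*\equiv\max_{|\mathbf x|\le c_0\ell}|G(\mathbf x)|$. We claim that for every $\alpha$, if $\ell\ge\Lambda^Cr$ with $C$ large enough,
$$
\bar N_t(\theta)\gtrsim b_n\big(G_*-\Lambda^{-\alpha}\Omega\big)_+. \tag{25}
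$$
For the proof we rescale to $\ell=t=1$. We subtract a constant from $\theta$ and set it to zero outside $B$. The error is negligible, and now $|\theta|_2+|\theta|_4\lesssim\Omega$.

The projection $\Pi$ on first spherical harmonics is an average over orthogonal transformations, with weight $d$ times the trace. Since $\bar N$ is an invariant seminorm, $\bar N(\Pi\phi)\le d^2\bar N(\phi)$. Let
$$
\boldsymbol\Phi_\tau(\mathbf y)\equiv\mathbf y\,\tau^{-\nu}e^{-|\mathbf y|^\gamma/\gamma^2\tau},\qquad\text{so that}\quad P_\sigma\boldsymbol\Phi_\tau=\boldsymbol\Phi_{\tau+\sigma}.
$$
By Eq. (4), $\partial_wQ_{1/2}(w,\cdot)$ is square integrable, uniformly for bounded $w$. Also $|P_{1/2}\psi|_\infty\le C|\psi|_2$. Hence, for any square-integrable $\psi$ and all $\mathbf x$,
$$
\Pi P_{1/2}\psi(\mathbf x)=c\,\mathbf x\cdot(\boldsymbol\Phi_{1/2},\psi)+O(|\mathbf x|^{1+\gamma}|\psi|_2).
$$
We apply Eqs. (16) and (18) over a short time $t'=\lambda^\gamma$, with $\lambda\ge r$, and find
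$$
\bar N_{t'}(P_{1/2}\psi)\gtrsim\lambda\,b_n(r/\lambda)\big[|(\boldsymbol\Phi_{1/2},\psi)|-\Lambda^Ct'|\psi|_2\big]_+. \tag{26}
$$

We produce a suitable $\psi$ from $\theta$ by selecting one mode of the velocity. Let $\mathbf v$ be smooth, solenoidal, compactly supported, and zero near the origin. By Eq. (2) there is a standard Gaussian variable $Z$, linear in the velocity during a short interval $(0,s)$, such that on this interval
$$
\langle Z\,\delta\mathbf u\rangle=\frac{\mathbf v}{[\mathbf v]\sqrt s},\qquad [\mathbf v]^2\equiv c\int|\hat{\mathbf v}|^2|\mathbf k|^{d+\xi}d\mathbf k.
$$
Put $\psi\equiv\langle Z\,T_{1/2-t'}\theta\rangle$, so that $|\psi|_2\le|\theta|_2$. Multiply $(\mu_1,\theta)$ by $Z$ and average over the velocity before time $1-t'$. Since $n\ge2$, Hölder's inequality gives
$$
\bar N_1(\theta)\ge\bar N_{t'}(P_{1/2}\psi). \tag{27}
$$
Gaussian integration by parts gives
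$$
(\Phi^j_{1/2},\psi)=\frac1{[\mathbf v]\sqrt s}\int_0^s\big(\mathbf v\cdot\nabla\Phi^j_{1-t'-\sigma},\,P_\sigma\theta\big)\,d\sigma. \tag{28}
$$

To choose $\mathbf v$, center $\rho_{c_0}$ at the point where $G_*$ is attained. Cut a smooth hole of radius $\eta$ about the origin and call the result $\tilde\rho$. The change in $\partial_1\rho_{c_0}$ has $L^{4/3}$ norm at most $C\eta^{3d/4-1}\le C\eta^{1/2}$, so
$$
|(\partial_1\tilde\rho,\theta)|\ge G_*-C\eta^{1/2}|\theta|_4.
$$
The Jacobian of $\boldsymbol\Phi_1$ is invertible for $|\mathbf y|^\gamma<\gamma$. On the support of $\tilde\rho$ there are therefore smooth functions $\omega_j$ with $\sum_j\omega_j\nabla\Phi_1^j=\mathbf e_2$. The solenoidal fields
$$
\mathbf v^j\equiv\mathbf e_2\,\partial_1(\tilde\rho\,\omega_j)-\mathbf e_1\,\partial_2(\tilde\rho\,\omega_j)
\qquad\text{satisfy}\qquad
\sum_j\mathbf v^j\cdot\nabla\Phi^j_1=\partial_1\tilde\rho .
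$$
Their derivatives up to any fixed order, and $[\mathbf v^j]$, are bounded by $\eta^{-C}$. Since $|(P_\sigma-1)\phi|_2\le\sigma|\mathcal L\phi|_2$, the integrand of Eq. (28) is within $(s+t')\eta^{-C}|\theta|_2$ of its value at $\sigma=t'=0$. For at least one of the choices $\mathbf v=\mathbf v^j$ we thus have
$$
|(\boldsymbol\Phi_{1/2},\psi)|\ge\sqrt s\,\eta^{C}\big[G_*-C\eta^{1/2}|\theta|_4-(s+t')\eta^{-C}|\theta|_2\big].
$$
We choose $\eta$, then $s$, then $t'$ as successively higher powers of $1/\Lambda$. Equations (26), (27), and (15) then prove Eq. (25).

The second property is that $N_t$ hardly changes under a short evolution or a small shift. We restore the original units. For every $\beta$ there is a $k$ such that, if $s/t$ and $|\mathbf y|/\ell$ are at most $\Lambda^{-k}$,
$$
N_t(\phi)\le\Lambda^{-\beta}b_n\Omega\qquad\text{for }\phi=\theta(s)-\theta(0)\ \text{ or }\ \theta(\cdot+\mathbf y)-\theta, \tag{29}
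$$
up to a negligible term. Here $\Omega$ refers to the unshifted field at the earlier time.

To see this, split $\phi$ into $\rho_\epsilon*\phi$ and a remainder. Use Eq. (18) for the first part. For the remainder, localize $\phi$, use Eq. (13) over the first half of the time $t$, and use Eq. (16) over the second half. The result is
$$
N_t(\phi)\lesssim b_n\Big[\max_B|\rho_\epsilon*\phi|+(\epsilon/\ell)^{2/n}\operatorname{osc}_2\phi\Big].
$$
Since $\operatorname{osc}_2\phi\lesssim\Omega$, the second term is small enough if $\epsilon/\ell$ is a high power of $1/\Lambda$. For the first term, (a) gives, for any constant $\theta_0$,
$$
\rho_\epsilon*(T_s\theta-\theta)(\mathbf x)=\iint\big[\rho_\epsilon(\mathbf x-\mathbf x')-\rho_\epsilon(\mathbf x-\mathbf x'')\big]K_s(\mathbf x',\mathbf x'')\big[\theta(\mathbf x'')-\theta_0\big]d\mathbf x'd\mathbf x''.
$$
By Eq. (12), applied to $K_s$ and its transpose, only $|\mathbf x'-\mathbf x''|\lesssim\ell\sqrt{s/t}$ matters. The force term has root mean square $\lesssim\sqrt s\le\sqrt{s/t}\,\Omega$ on $B$. Hence $\max_B|\rho_\epsilon*\phi|\lesssim(\ell/\epsilon)^{d+1}\sqrt{s/t}\,\Omega$. For the shift, the same bound holds with $|\mathbf y|/\ell$ in place of $\sqrt{s/t}$. This proves Eq. (29).

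We now assemble the lower bound. We fix four parameters in order:

1. $\alpha$ is large, as required by Eq. (22).
2. $\beta$ is large compared with $\alpha$ and with the power of $\Lambda$ implicit in Eq. (25).
3. $\epsilon/\ell$ is a power of $1/\Lambda$ high enough for Eq. (29) to hold for $|\mathbf y|\le\epsilon$, and for $|\rho_\epsilon*G(0)-G(0)|\le\Lambda^{-\alpha}\Omega$.
4. $s/t$ is a power of $1/\Lambda$ high enough for Eqs. (23) and (29).

All the lengths involved exceed $r$ if $\ell\ge\Lambda^Cr$. Let $N_s'$ denote the response of order $m$ over the time $s$. Then
$$
\begin{aligned}
\mathcal F_{n,m}&\ge\big\langle N_t(\theta(0))^n\,|\delta\theta(0)|^m\big\rangle\\
&\gtrsim\big\langle\big(N_t(\theta)-\Lambda^{-\beta}b_n\Omega\big)_+^n\,N_s'(\theta)^m\big\rangle\\
&\gtrsim\big\langle\big(N_t(\theta)-C\Lambda^{-\beta}b_n\Omega\big)_+^n\,N_s'(\rho_\epsilon*\theta)^m\big\rangle\\
&\gtrsim b_m^m\big\langle\big(N_t(\theta)-C\Lambda^{-\beta}b_n\Omega\big)_+^n\big(|G_\epsilon(0)|-\Lambda^{-\alpha}\Omega\big)_+^m\big\rangle .
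\end{aligned}
$$
The first line drops the force during $(0,t)$. The second uses Eq. (29) to express the first factor through $\theta\equiv\theta(-s)$, and then averages over the interval $(-s,0)$. The third uses homogeneity to shift $\theta$ by $\mathbf y$ and averages with the weight $\rho_\epsilon(\mathbf y)$; Eq. (29) handles the first factor and convexity the second. The last line is Eq. (23).

Neither $\mathcal F_{n,m}$ nor the second factor in the last line depends on the direction of $\mathbf r$. We average over this direction and use Minkowski's inequality and Eq. (25):
$$
\mathcal F_{n,m}\gtrsim b_n^nb_m^m\big\langle\big(G_*-2\Lambda^{-\alpha}\Omega\big)_+^n\big(|G_\epsilon(0)|-\Lambda^{-\alpha}\Omega\big)_+^m\big\rangle .
$$
We shift $\theta$ once more, now with the weight $\rho_{c_0\ell}$. For every such shift, $G_*$ is at least the unshifted $|G(0)|$. The second factor is convex in $G_\epsilon$, whose average over the shifts is $\rho_\epsilon*G(0)$. Since $p\ge4$, Eq. (22) gives
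$$
\mathcal F_{n,m}\gtrsim b_n^nb_m^m\big\langle\big(|G(0)|-C\Lambda^{-\alpha}\Omega\big)_+^p\big\rangle\gtrsim b_n^n\,b_m^m\,S_p(\ell).
$$
This matches Eq. (21). With Eq. (24), it completes the proof of Eqs. (10) and (11).

At fourth order the bridge relation is especially simple. All moments of $\theta$ are finite, so interpolation gives $\zeta_4\ge\zeta_2=2-\xi$. For $n=m=2$ and every $M\ge1$, Eq. (11) becomes
$$
z^I_M=(2\zeta_2-\zeta_4)/M.
$$
The ordinary integral time thus measures the flatness exponent of the scalar. For even $n$ and $m$, the perturbative result $\zeta_n=n\gamma/2-n(n-2)\xi/[2(d+2)]+O(\xi^2)$ [3] gives $\Delta=nm\xi/(d+2)+O(\xi^2)$.

Our proof neither uses nor establishes that $\Delta>0$; in any case $z^I_M<2-\xi$ for large $M$. Whenever $\Delta>0$, two further consequences follow. First, $\mathcal F_{n,m}\approx\ell^{-\Delta}S_nS_m$, so Eq. (10) also holds for the connected function when $\ell\le\Lambda^{-C}$. Second, the time at which $\mathcal F_{n,m}/S_p$ falls to a fixed fraction has the exponent $2-\xi$. Fits that stop at a fixed fraction, such as those in the shell-model study of Ref. [4], measure a time of this kind and do not probe the tail.

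In summary, the two-time structure functions of the Kraichnan scalar are power laws beyond the turnover time. Their integral time scales obey the bridge relations (8) and (11), and these exponents depend on the degree $M$ although the velocity is Gaussian and self-similar. Our results concern the continuum model in the quasi-Lagrangian frame. We have not treated Eulerian functions, shell models, more than two times, or signed odd powers beyond second order, and we have not determined whether the logarithmic factors in Eq. (10) can be removed.
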